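# Best Responses in Sequential Allocation: A Faster Algorithm, a Nearly Matching Lower Bound, and the Approximation Threshold

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

In sequential allocation, $n$ agents pick $m$ items, one at a time, in an order given by a *policy*. One agent is the *manipulator*. She has a nonnegative additive utility $u$ on the item set $O$. The other $r=n-1$ agents, the *opponents*, are numbered $1,\dots,r$. Each opponent has a known strict ranking and always takes its best available item. **Best Response** asks for a ranking that the manipulator can report to maximize her utility.

### Previous results

The problem is polynomial for two agents (Bouveret and Lang [4]) and NP-hard when $n$ is part of the input (Aziz, Bouveret, Lang and Mackenzie [3]).

Xiao and Ling [12] solved it in time $O((1+m)^{n+4})$. Independently, Flammini and Gilbert [6] obtained $O(n\,m^{n+1})$, the best previous bound known to us. They also proved W[1]-hardness in $n$. Both papers show that truthful reporting earns at least half of the optimum, and that this ratio is tight for truthful reporting.

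### New results

Arithmetic on utilities has unit cost. When $n$ is fixed, implicit constants may depend on $n$.

**Theorem 1.** For every fixed $n\ge3$, Best Response can be solved deterministically in time $O(m^{n-1/2}\log m)$.

**Theorem 2.** Fix $n\ge 3$ and $0<\varepsilon\le1$. Suppose Best Response with $n$ agents and polynomially bounded integer utilities can be solved in time $O(m^{n-1-\varepsilon})$. Then, for every fixed $w$, $w$-SAT on $N$ variables can be solved in time $2^{(1-\varepsilon/(n-1))N+o(N)}$. In particular, the Strong Exponential Time Hypothesis (SETH) [7] fails.

**Theorem 3.** For every $\varepsilon>0$, it is NP-hard to approximate Best Response within a factor $1/2+\varepsilon$ when $n$ is part of the input. This holds even for utilities in $\{0,1\}$.

Under SETH, the optimal exponent of $m$ therefore lies in $[n-1,\,n-\frac12]$ for every $n\ge3$. We do not close this remaining gap. For three agents, the running time falls from $m^7$ in [12] and $m^4$ in [6] to $m^{2.5}\log m$, and SETH excludes $m^{2-\varepsilon}$. Theorem 3 shows that truthful reporting has the best constant approximation ratio of any polynomial-time algorithm, unless P = NP.

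The conference version of [3] states that binary utilities admit a polynomial-time algorithm, and [6, 12] repeat this. By Theorem 3, that statement cannot hold in the model above unless P = NP. A short direct check appears at the end of Section 5.

## 2. Preliminaries

We may let the manipulator choose any available item at each of her turns. Every such play is realized by the report that lists her picks first, in order. An item is *gone* once it has been picked.

**Monotonicity.** If the same sequence of opponent turns is run from two sets of gone items $A\subseteq A'$, the inclusion persists. Indeed, the item picked in the first run is either already gone in the second run or is the best available item there too.

**Ties.** The papers [6, 12] assume distinct positive utilities, and our lower bounds hold under that convention too. Given integer utilities on items $o_1,\dots,o_m$, replace $u(o_j)$ by
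$$(m^2+1)u(o_j)+j. \tag{1}$$
The added terms total at most $m^2$, so every new optimal bundle is optimal for the old utilities.

Sections 3, 4 and 5 are independent, and notation is local to each.

## 3. The algorithm

We first express the problem as a shortest path problem on $O(m^n)$ vertices. Delaying the manipulator's picks and describing states by prefixes of the rankings are ideas from [6, 12].

We then avoid visiting most vertices. We partition the state space as Overmars and Yap [9] did for Klee's measure problem. Inside each cell, the graph is a synchronized product of planar graphs. This lets us cross the cell using Monge matrices, a tool familiar from planar shortest paths [2, 5].

### 3.1 A shortest path formulation

Let $\sigma_1,\dots,\sigma_T$ be the policy with the manipulator's turns deleted. Let $\theta(s)$ be the number of opponent turns among the first $s$ turns of the policy. Let $g_i(x)$ be the $x$-th item in the ranking of opponent $i$. For $p\in\{0,\dots,m\}^r$, put
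$$S(p)=\{g_i(x): 1\le i\le r,\ 1\le x\le p_i\}.$$
Membership in $S(p)$ can be tested in constant time from the ranks, so all values $|S(p)|$ can be tabulated in time $O(m^r)$.

The acyclic graph $G$ has vertices $(p,t)$ with *time* $t\in\{0,\dots,T\}$. Writing $e_i$ for the $i$-th unit vector, its arcs are:

* *free arcs* $(p,t)\to(p+e_i,t)$, of cost $0$;
* *picking arcs* $(p,t)\to(p+e_i,t+1)$, of cost $u(g_i(p_i+1))$, present when $\sigma_{t+1}=i$ and $g_i(p_i+1)\notin S(p)$.

A vertex is *admissible* if $t\ge\theta(|S(p)|)$. A path is admissible if all its vertices are. A path pays for each item at most once, so its cost is less than $\Lambda:=u(O)+1$.

**Lemma 4.** The optimal utility is $u(O)$ minus the minimum cost of an admissible path from $(\mathbf 0,0)$ to $((m,\dots,m),T)$. A shortest such path yields a best response.

*Proof.* Take an admissible path between these vertices. Each item enters $S(p)$ on exactly one arc. Give it to the corresponding opponent if that arc is a picking arc, and to the manipulator otherwise. In the resulting sequence of picks, the opponents move in the order $\sigma$ and always receive their best available items.

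By admissibility, at least $\theta(s)$ of the first $s$ picks belong to opponents. So the manipulator's $j$-th pick comes no earlier than her $j$-th turn in the policy. Exchanging an opponent's pick with an immediately following manipulator pick keeps both picks legal. We can therefore move her picks, first to last, to their positions in the policy. This gives a play of utility $u(O)$ minus the cost of the path.

Conversely, take a play with opponent picks $y_1,\dots,y_T$. For $t=1,\dots,T$, advance coordinate $\sigma_t$ by free arcs until just before $y_t$, then cross $y_t$ by a picking arc. Finish with free arcs.

By induction, at every vertex of time $t-1$ on this path, $S(p)$ contains only items picked before $y_t$ in the play. Hence the required picking arc exists. If $s$ items are picked before $y_t$, then $\theta(|S(p)|)\le\theta(s)=t-1$, so these vertices are admissible. Vertices of time $T$ are always admissible. The path costs $\sum_tu(y_t)$. ∎

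### 3.2 Cells

Let $b=\lceil\sqrt m\rceil$. Call the item $g_i(x)$ *internal* to an interval $I$ on axis $i$ if $x-1,x\in I$.

Partition $\{0,\dots,m\}^r$ recursively. For each choice of intervals $I_1,\dots,I_{i-1}$ on the first $i-1$ axes, partition axis $i$ by starting a new interval

* at each multiple of $b$, and
* at each $x$ such that $g_i(x)$ is internal to one of $I_1,\dots,I_{i-1}$.

This gives $O(b)$ intervals, each with at most $b$ integers. We obtain $O(b^r)$ *cells* $I_1\times\dots\times I_r$. By construction, **no item is internal to two sides of the same cell**.

Order the cells lexicographically. If $p$ and $p+e_i$ lie in different cells, those cells share their first $i-1$ intervals, and the second has a later $i$-th interval. So all arcs between cells go forward.

Fix a cell $Q=\prod_i[\alpha_i,\beta_i]$. For $p\in Q$, the set $S(p)$ consists of $S(\alpha)$ and the internal items $g_l(x)$ with $\alpha_l<x\le p_l$. Hence, whenever $p,p+e_i\in Q$,
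$$g_i(p_i+1)\in S(p)\iff g_i(p_i+1)\in S(\alpha). \tag{2}$$

For $\alpha_i<x\le\beta_i$, let $w_i(x)=u(g_i(x))$ if $g_i(x)\notin S(\alpha)$, and $w_i(x)=\Lambda$ otherwise. Define a plane graph $H_i$ on $[\alpha_i,\beta_i]\times\{0,\dots,T\}$, with time drawn upward. It has:

* forward arcs $(x-1,t)\to(x,t)$ of cost $0$, and their reverses of cost $\Lambda$;
* vertical arcs $(x,t)\to(x,t+1)$, of cost $\Lambda$ if $\sigma_{t+1}=i$ and of cost $0$ otherwise;
* diagonal arcs $(x-1,t)\to(x,t+1)$ of cost $w_i(x)$, when $\sigma_{t+1}=i$.

For $t\le t'$, let $d_i(x,t;x',t')$ be the distance in $H_i$. The arcs of cost $\Lambda$ serve only to make these distances finite.

**Lemma 5.**

(a) After $O(b^3+m)$ preprocessing, each value of $d_i$ can be found in constant time.

(b) Let $p,q\in Q$, let $t\le t'$, and put $\Delta=\sum_i d_i(p_i,t;q_i,t')$. If $\Delta<\Lambda$, then $\Delta$ is the distance from $(p,t)$ to $(q,t')$ in $G$. Otherwise there is no such path.

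(c) Consider a rectangle $[\alpha_i,\beta_i]\times[t_1,t_2]$. Take sources that all lie on its bottom side or all on its left side. Take targets that all lie on its top side or all on its right side. Suppose no source is later than any target. Given numbers $f(a)$ on the sources, the values $\min_a(f(a)+d_i(a;z))$ for all targets $z$ can be computed in time linear in the number of sources and targets.

*Proof.* (a) Let $\nu$ count the occurrences of $i$ in $\sigma_{t+1},\dots,\sigma_{t'}$. Consider the multiset consisting of $w_i(y)$ for $x<y\le x'$ and infinitely many copies of $\Lambda$. We claim that the distance is the sum of its $\nu$ smallest elements plus $\Lambda\max(x-x',0)$.

A path monotone in the first coordinate attains this value. For the lower bound, take any path. For each $y\in(x,x']$, designate one arc on which it crosses from column $y-1$ to column $y$. The number of reverse arcs equals $\max(x-x',0)$ plus the number of undesignated rightward crossings. So each undesignated diagonal can be charged $\Lambda$. Each of the $\nu$ turns of $i$ is then charged either at least $\Lambda$, or $w_i(y)$ for a distinct $y\in(x,x']$. This proves the claim.

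It now suffices to tabulate prefix counts of $\sigma$, and the sorted prefix sums of $w_i$ on each of the $O(b^2)$ intervals. Incremental insertion does the latter in time $O(b^3)$.

(b) A path in $G$ between these vertices stays in $Q$. It projects to paths in the graphs $H_i$ with the same total cost, which is less than $\Lambda$.

Conversely, paths in the $H_i$ of total cost less than $\Lambda$ use no arc of cost $\Lambda$. Merge them row by row: perform all their forward arcs at time $s$, then the diagonal arc of $H_{\sigma_{s+1}}$ if $s<t'$. By (2), this is a path in $G$ of the same cost.

(c) Order the sources, and likewise the targets, from left to right or from top to bottom. Suppose $a$ precedes $a'$ and $z$ precedes $z'$. Their cyclic order on the rectangle is $a,a',z',z$. By planarity, shortest paths $a\to z'$ and $a'\to z$ share a vertex. Exchanging their tails gives
$$d_i(a;z)+d_i(a';z')\le d_i(a;z')+d_i(a';z).$$
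Thus $f(a)+d_i(a;z)$ is a Monge matrix. The SMAWK algorithm [1] finds all column minima of a Monge matrix in time linear in its number of rows plus columns, given constant-time access to entries. ∎

### 3.3 Crossing a cell

**Lemma 6.** Let $A,A'$ be intervals of $O(b)$ times with $\max A\le h\le\min A'$, and let $i,j\in\{1,\dots,r\}$. Suppose finite values $f(p,t)$ are given for $t\in A$ and $p\in Q$ with $p_i=\alpha_i$. Then the values
$$\min_{p,t}\Big(f(p,t)+\sum_l d_l(p_l,t;q_l,t')\Big),$$
for all $t'\in A'$ and all $q\in Q$ with $q_j=\beta_j$, can be computed in time $O((|A|+|A'|)b^{r-1})$.

*Proof.* For $l\notin\{i,j\}$, split the path at time $h$:
$$d_l(p_l,t;q_l,t')=\min_{z_l}\big(d_l(p_l,t;z_l,h)+d_l(z_l,h;q_l,t')\big).$$
We transform the table $f$ one index at a time. To *replace $v$ by $v'$ using $\kappa$* means to compute, for each value of $v'$ and of the other indices, the minimum over $v$ of the old entry plus $\kappa$.

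1. For each $l\notin\{i,j\}$, replace $p_l$ by $z_l$ using $d_l(p_l,t;z_l,h)$ (bottom to top).
2. If $i=j$, replace $t$ by $t'$ using $d_i(\alpha_i,t;\beta_i,t')$ (left to right).
3. If $i\ne j$, first replace $p_j$ by $t'$ using $d_j(p_j,t;\beta_j,t')$ (bottom to right). Then replace $t$ by $q_i$ using $d_i(\alpha_i,t;q_i,t')$ (left to top).
4. For each $l\notin\{i,j\}$, replace $z_l$ by $q_l$ using $d_l(z_l,h;q_l,t')$ (bottom to top).

An index is eliminated only when all terms involving it have been added, so the final table is correct.

With the other indices fixed, each replacement is an instance of Lemma 5(c), of the type shown in parentheses. It therefore takes time linear in the sizes of the old and new tables. Every table has $r$ indices, each with $O(b)$ values, and at least one index is $t$ or $t'$. Its size is thus $O((|A|+|A'|)b^{r-1})$. ∎

### 3.4 Proof of Theorem 1

Let $F(p,t)$ be the minimum cost of an admissible path from $(\mathbf 0,0)$ to $(p,t)$. We process the cells in order. For each cell we compute $F$, at all times, on its *upper faces* $p_j=\beta_j$. The final vertex lies on such a face.

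An arc entering $Q$ starts on an upper face of an earlier cell and ends on a *lower face* $p_i=\alpha_i$ of $Q$. So in time $O(mb^{r-1})$ we obtain the *entry values* $f(p,t)$ on the lower faces, namely the minimum costs of admissible paths that enter $Q$ at $(p,t)$. The origin has entry value $0$.

Put $t_0=\theta(|S(\alpha)|)$ and $t_1=\theta(|S(\beta)|)$. Since $\theta$ has increments $0$ or $1$, we have $t_0\le t_1\le t_0+rb$. Admissible vertices in $Q$ have time at least $t_0$. A path inside $Q$ has fewer than $rb$ arcs. We handle two kinds of path and take the better result.

*Paths entering before time $t_1$.* Their part inside $Q$ lies in $Q\times[t_0,t_1+rb]$. Ordinary dynamic programming on the admissible vertices of this set takes time $O(b^{r+1})$.

*Paths entering at time $t_1$ or later.* Their part inside $Q$ is automatically admissible. Start with $J=[t_1,T]$ and let $h$ be its middle integer. Apply Lemma 6, for all $i,j$, with
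$$A=J\cap[h-rb,h],\qquad A'=J\cap[h,h+rb].$$
Then recurse on the two parts of $J\setminus\{h\}$. In these calls, infinite entry values are replaced by $\Lambda$, and results of at least $\Lambda$ are discarded.

Every pair of times with $t_1\le t\le t'\le t+rb$ is covered by some call. So Lemma 5(b) shows that the computed minima are correct. Each recursion level has $\sum(|A|+|A'|)=O(m)$, giving time $O(mb^{r-1}\log m)$.

Since $r\ge2$, this dominates the other work for the cell. Over all $O(b^r)$ cells, the time is
$$O(mb^{2r-1}\log m)=O(m^{r+1/2}\log m)=O(m^{n-1/2}\log m).$$

To recover a shortest path, trace it backward. If it leaves $Q$ at time $t'$, rerun ordinary dynamic programming on $Q\times[t'-rb,t']$ from the stored entry values. The path meets $O(m)$ cells, so this costs $O(mb^{r+1})\le O(mb^{2r-1})$. Lemma 4 converts the path into a best response. ∎

## 4. The lower bound

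Fix $r\ge2$. As usual in reductions from SETH (see [11]), we split the variables into $r$ groups. Each opponent will simulate a counter holding about $N/r$ bits. No opponent is left over as workspace, so the clauses must be checked by moving amounts among these same counters.

### 4.1 Opponents simulate counters

A *transfer program* acts on nonnegative integer counters $c_1,\dots,c_r$. Each step moves $h(c_i)$ units from a counter $i$ to another counter $j$. The function $h$ depends on the step and satisfies
$$h(0)=0,\qquad h(c+1)-h(c)\in\{0,1\}. \tag{3}$$

**Lemma 7.** Given a transfer program with $R$ steps and an integer $K\ge1$, put $C=K+1$. One can construct rankings and a sequence of opponent turns on $O((R+1)C)$ items, with disjoint $C$-element sets $Z_0,\dots,Z_r,F_1,\dots,F_r$, having the following property.

Suppose a set $X\subseteq Z:=\bigcup_i Z_i$ with $|X|\le K$ is removed initially, and let $x_i=|X\cap Z_i|$. Let $c$ be the program's output on
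$$z=(x_1+1,x_2,\dots,x_r).$$
After the opponents' turns, all items outside $\bigcup_iF_i$ are gone. The number gone from $F_1$ is $c_1+x_0$, and the number gone from $F_i$ is $c_i$ for $i\ge2$.

*Proof.* We build the rankings by appending items, and maintain the following invariant. The current list of opponent $i$ ends in a *register* of $C$ items that occur in no other current list. Exactly the first $c_i$ items of this register are gone. All listed items outside the current registers are gone. The counters sum to at most $C-x_0$, so no register will overflow.

Initially, opponent $i$ lists $Z_i$ followed by a fresh register. It receives $C$ turns, or $C+1$ turns if $i=1$. This establishes the invariant with $c=z$.

Consider a step from $i$ to $j$. Mark position $x$ of the register of $i$ if $h(x)>h(x-1)$, and let $\mu$ be the number of marks. Exactly $h(c_i)$ marked items are gone.

* Append the marked items and then a fresh register to the list of $j$. Give $j$ exactly $C+\mu$ turns. It takes the $(C-c_j)+(\mu-h(c_i))$ available earlier items, followed by $c_j+h(c_i)$ items of its new register.
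* Append a fresh register to the list of $i$. Give $i$ exactly $C-\mu$ turns. It takes the $(C-\mu)-(c_i-h(c_i))$ available unmarked items, followed by $c_i-h(c_i)$ items of its new register.

The invariant is restored. After the last step, append $Z_0$ and a fresh register to the list of opponent 1, and give it $2C$ turns. It takes $c_1+x_0$ items of that register. Let the $F_i$ be the final registers, and complete all rankings arbitrarily. ∎

### 4.2 Checking a formula by linear transfers

A *linear schedule* is a sequence of steps $(i\to j,\gamma)$, each moving the amount $\gamma c_i$ from counter $i$ to counter $j$, where $\gamma\in(0,1)$ is rational. We require that:

* every step has the form $1\to2$ or $i\to1$ with $i\ge2$;
* for each $i\ge3$, the product of $1-\gamma$ over all steps leaving $i$ is at least $1/2$.

A step $1\to2$ may carry a *test*, which is a condition on $c_1$ just before the step. An input $z\in\mathbb Z_{\ge0}^r$ with $z_1\ge1$ is *accepted* if every amount moved is an integer and every test is passed.

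**Lemma 8.** Fix $w$. From a $w$-CNF formula on $N$ variables, one can construct in polynomial time a linear schedule with polynomial-time tests, and integers $U\le K=2^{N/r+o(N)}$, such that:

(a) the linear map computed by the schedule has coefficients in $U^{-1}\mathbb Z$;

(b) if some input is accepted, the formula is satisfiable;

(c) if the formula is satisfiable, some input with $\sum_i z_i\le K$ is accepted.

*Proof.* We may assume that $N$ is large and that there are $M\ge1$ distinct nonempty clauses, so $M\le N^{O(1)}$.

**Parameters.** Put $\ell=\lceil2\log_2N\rceil$ and $R_0=M2^{(\ell+1)w}$. Let $H$ be the product of the first $\lceil\log_2R_0\rceil$ primes. Then $H$ has at least $R_0$ divisors, and $R_0\le H\le2^{O(\log^2N)}$. Put
$$L=H^2(H+1),\qquad E=2H,\qquad U=EL.$$
For each divisor $d$ of $H$, both $dH$ and $d(H+1)$ divide $L$. For divisors $d<d'$ of $H$,
$$1<dH<d(H+1)<d'H. \tag{4}$$

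**Encoding.** Split the variables into blocks of at most $\ell$ variables. Give each block an *owner* in $\{1,\dots,r\}$, with at most $\lceil N/(r\ell)\rceil$ blocks per owner. Give each block its own prime $p\in(2^\ell,2^{\ell+1})$ not dividing $U$. This is possible because the interval contains $\Omega(N^2/\log N)$ primes, while $U$ has $O(\log^2N)$ prime factors. Elements of $U^{-1}\mathbb Z$ have well-defined residues modulo these primes.

Define
$$\lambda_1(z)=z_1,\qquad\lambda_2(z)=-z_2,\qquad\lambda_i(z)=z_1+z_i\quad(i\ge3).$$
Every integer vector $z$ encodes a truth assignment: a block with owner $i$ and prime $p$ takes its values from the low-order bits of $\lambda_i(z)\bmod p$.

**Operations.** While constructing the schedule, we maintain a divisor $D$ of $L$, an integer $A$, and numbers $s_i,a_i\in E^{-1}\mathbb Z$ for $i\ge3$. They satisfy the following identities in the input $z$:
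$$
\begin{aligned}
c_1+c_2&=z_1+z_2+\sum_{i\ge3}s_iz_i,\\
Dc_1&=Az_1+(A-1)z_2+\sum_{i\ge3}a_iz_i,\\
c_i&=(1-s_i)z_i\qquad(i\ge3).
\end{aligned}\tag{5}
$$
Initially $D=A=1$ and $s_i=a_i=0$. Three operations preserve this form. In the first two, $D'>D$ is a divisor of $L$ and becomes the new $D$.

* $\mathrm{Out}(D')$ is the step $(1\to2,\ 1-D/D')$. It leaves $Dc_1$ unchanged, so $A$ and the $a_i$ are unchanged.
* $\mathrm{In}(D')$ is the step $(2\to1,\ 1-D/D')$. It leaves $Dc_2$ unchanged, so $Dc_1$ increases by $(D'-D)(c_1+c_2)$. Thus $A$ increases by $D'-D$, and $a_i$ by $(D'-D)s_i$.
* $\mathrm{Feed}(i,f)$, for $i\ge3$ and a positive integer $f$, is the step $(i\to1,\ f/(E(1-s_i)))$. It moves $fz_i/E$. Thus $s_i$ increases by $f/E$, and $a_i$ by $Df/E$.

**Checking a clause.** Process the clauses in turn. Let $q$ be the product of the primes of the blocks that meet the current clause. For each prime $p\mid q$, with owner $i$, we want the following congruences modulo $p$:
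$$A\equiv\begin{cases}0&i=2,\\1&i\ne2,\end{cases}\qquad a_j\equiv\begin{cases}1&j=i,\\0&j\ne i\end{cases}\quad(j\ge3).$$
By (5), they imply $Dc_1\equiv\lambda_i(z)\pmod p$. By the Chinese remainder theorem, they specify target residues modulo $q$.

Reserve the $q$ smallest divisors $d_1<\dots<d_q$ of $H$ not yet reserved. At most $R_0$ divisors are needed over all clauses. Each is a unit modulo $q$.

The subset sums of $d_1,\dots,d_{q-1}$ cover $\mathbb Z_q$. Indeed, no nonempty proper subset of $\mathbb Z_q$ is invariant under adding a unit, so each new divisor enlarges the set of subset sums until it is everything. Now do the following.

1. By dynamic programming, choose a subset of $d_1,\dots,d_{q-1}$ whose sum brings $A$ to its target. For each chosen $d$, in increasing order, perform $\mathrm{Out}(dH)$ and then $\mathrm{In}(d(H+1))$. This adds $d$ to $A$.
2. For each $j\ge3$, perform $\mathrm{Feed}(j,f)$ with the $f\in\{1,\dots,q\}$ that brings $a_j$ to its target. Such an $f$ exists because $D/E$ is a unit modulo $q$.
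3. Perform $\mathrm{Out}(d_qH)$. Its test, using the value of $D$ before this step, is that the residues $Dc_1\bmod p$ for $p\mid q$ decode to values satisfying the clause.

By (4), $D$ increases in every Out and In operation. Also $s_i\le R_0/E\le1/2$ throughout. So this is a valid linear schedule, and it has polynomially many steps.

**Verification.** By (5), all coefficients lie in $U^{-1}\mathbb Z$ at every stage. This proves (a). An accepted input encodes an assignment that satisfies every clause, which proves (b).

For (c), the primes of each owner have product at most
$$P=2^{(\ell+1)\lceil N/(r\ell)\rceil}=2^{N/r+o(N)}.$$
By the Chinese remainder theorem, choose first $z_1$ and then $z_2,\dots,z_r$ as positive multiples of $U$, each at most $UP$, encoding a satisfying assignment. All counters then remain integers and all tests pass. Take $K=rUP$. ∎

### 4.3 Proof of Theorem 2

Take the schedule of Lemma 8. We round it to a transfer program, and choose utilities so that every rounding error or failed test costs the manipulator something.

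**Prices.** Give the counters final prices $\pi^*=(0,1,3,\dots,3)$. Define earlier prices backward. Across a step $(i\to j,\gamma)$, replace $\pi_i$ by $(1-\gamma)\pi_i+\gamma\pi_j$ and leave the other prices unchanged.

These updates preserve $0\le\pi_1<\pi_2\le1$. For $i\ge3$, the requirement on steps leaving $i$ gives $\pi_i\ge3/2$. So at every stage,
$$\pi_1<\pi_i\quad\text{for all }i\ne1. \tag{6}$$
The initial price vector $\pi^0$ equals $\pi^*$ times the matrix of the schedule. Its entries lie in $[0,3]\cap U^{-1}\mathbb Z$.

**Rounding.** For a step $i\to1$, put $h(c)=\lfloor\gamma c\rfloor$. For a step $1\to2$, put
$$h(c)=\begin{cases}\lfloor\gamma c\rfloor+1&\text{if }c>0\text{ and }c\text{ fails the step's test},\\ \lceil\gamma c\rceil&\text{otherwise.}\end{cases}$$
In both cases $h(0)=0$, and $h(c)-\gamma c$ stays in an interval of length one. The increments of $h$ are therefore integers in $[\gamma-1,\gamma+1]$, so (3) holds.

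Across a step of the rounded program, the quantity $\pi\cdot c$ changes by
$$(\pi_j-\pi_i)\,(h(c_i)-\gamma c_i),$$
where the prices are taken after the step and $c_i$ before it. By (6), this change is nonnegative, and it vanishes exactly when $h(c_i)=\gamma c_i$. Thus, if $c$ is the output on input $z$,
$$\operatorname{loss}(z):=\pi^*\cdot c-\pi^0\cdot z\ \ge\ 0.$$
When $z_1\ge1$ and all transfers are exact, $c_1$ stays positive. Hence, for $z_1\ge1$, we have $\operatorname{loss}(z)=0$ if and only if $z$ is accepted.

**The instance.** Apply Lemma 7 to the rounded program. The manipulator receives the first $K$ turns. The opponents' turns follow, and then she receives all remaining items. Her utilities are:

* $3K$ on $Z_0$;
* $3K+\pi_i^0$ on $Z_i$, for $i\ge1$;
* $\pi_i^*$ on $F_i$;
* $0$ elsewhere.

Put $W=C\sum_i\pi_i^*$ and $V=3K^2+W-\pi_1^0$. Let $X$ be her first $K$ picks.

If $X\subseteq Z$, then Lemma 7 and $\pi_1^*=0$ show that her utility is
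$$3K^2+\sum_{i\ge1}\pi_i^0x_i+W-\pi^*\cdot c=V-\operatorname{loss}(z).$$
Every input $z$ with $z_1\ge1$ and $\sum_i z_i\le K$ arises in this way, because surplus picks can be made in $Z_0$.

Suppose instead that $X\not\subseteq Z$. By monotonicity, compared with the run in which nothing is removed, all of $Z$ is gone before her final turns. Her utility is then at most
$$(K-1)(3K+3)+W=3K^2-3+W<V.$$

So the optimum is at least $V$ exactly when the formula is satisfiable. Multiplying the utilities by $U\le m$ makes them polynomially bounded integers, and (1) makes them distinct and positive.

The instance has $m=2^{N/r+o(N)}$ items and is built in time $2^{N/r+o(N)}$. Since $r-\varepsilon\ge1$, an $O(m^{r-\varepsilon})$ algorithm decides the formula in total time $2^{(1-\varepsilon/r)N+o(N)}$. ∎

## 5. The approximation threshold

We use Petrank's theorem on 3-dimensional matching [10]. There is a constant $\delta_0\in(0,1)$ with the following property. Given a family $\mathcal T$ of triples, each with one element from each of three disjoint $k$-sets, it is NP-hard to distinguish between:

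* **Yes:** some $k$ triples partition the $3k$ elements.
* **No:** every family of disjoint triples has at most $(1-\delta_0)k$ members.

We may assume that every element lies in a triple. Put $\delta=\delta_0/3$ and $\rho=\sqrt{1-\delta^2}<1$. We first convert the gap into a norm inequality that can be iterated.

**Lemma 9.** In the No case, all nonnegative numbers $(y_S)_{S\in\mathcal T}$ satisfy
$$\frac1{3k}\sum_e\max_{S\ni e}y_S\le\rho\Big(\frac1k\sum_Sy_S^2\Big)^{1/2}.$$

*Proof.* Any $k$ triples cover at most $3(1-\delta)k$ elements. Indeed, a maximal disjoint subfamily has at most $(1-\delta_0)k$ members, and each other triple adds at most two elements.

Assign each element to a triple attaining its maximum. Let $3w_S$ be the number of elements assigned to $S$. Then $0\le w_S\le1$ and $\sum_S w_S=k$. The $k$ largest values $w_S$ have sum $W\le(1-\delta)k$, so each remaining value is at most $1-\delta$. Hence
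$$\sum_Sw_S^2\le W+(1-\delta)(k-W)\le(1-\delta^2)k.$$
The left side of the lemma equals $\frac1k\sum_S w_Sy_S$. Apply the Cauchy–Schwarz inequality. ∎

### 5.1 A recursive network

A *gate* is a new opponent with $s$ *input* items and $s$ fresh, ordered *output* items. It ranks the inputs first, then the outputs, then everything else. It has $s$ consecutive turns. Suppose that beforehand $c$ inputs and no outputs are gone. Then afterward all inputs and exactly the first $c$ outputs are gone. This gadget is motivated by the connection between greedy matching and comparator circuits (see [8]).

Let $B$ be a positive multiple of 3, and put $K_d=Bk^d$. We define a network $\mathcal N_d$ with *source* items, *waste* items and $K_d$ *terminal* items.

The network $\mathcal N_0$ consists of $B$ sources, which are also its terminals. For $d\ge1$, build $\mathcal N_d$ as follows.

1. For each $S\in\mathcal T$, take a copy of $\mathcal N_{d-1}$. Feed its terminals into a gate with outputs $o_{S,1},\dots,o_{S,K_{d-1}}$.
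2. If $e$ is the $j$-th element of $S$, label $o_{S,3(h-1)+j}$ with $(e,h)$, for $1\le h\le K_{d-1}/3$.
3. For each label $(e,h)$, feed all items with that label into a gate. Its first output is a terminal of $\mathcal N_d$. Its other outputs are waste.

Sources and waste items of the copies keep their roles. Gates act in order of construction.

Remove a set $X$ of sources and run the gates. Let $\varphi_d(X)$ be the number of terminals gone. Every item is a terminal, a waste item, or an input of exactly one gate. Each gate passes its count of gone inputs on to its outputs. Therefore
$$\text{the number of waste items gone is }|X|-\varphi_d(X). \tag{7}$$

**Lemma 10.** In the Yes case, some $X$ satisfies $|X|=\varphi_d(X)=K_d$. In the No case, every $X$ satisfies
$$\frac{\varphi_d(X)}{K_d}\le\rho^d\sqrt{\frac{|X|}{K_d}}+\frac{3d}B.$$

*Proof.* Both statements hold for $d=0$, since $\varphi_0(X)=|X|\le B$. Let $d\ge1$.

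In the Yes case, use the inductively given set in each of the $k$ copies belonging to a perfect matching. Then one item of every label is gone, so every terminal is gone.

In the No case, let $X_S$ be the part of $X$ in copy $S$, and put $c_S=\varphi_{d-1}(X_S)$. The terminal for $(e,h)$ is gone only if $3(h-1)<c_S$ for some $S\ni e$. Thus
$$\varphi_d(X)\le\sum_e\Big(1+\frac13\max_{S\ni e}c_S\Big).$$
Divide by $K_d=kK_{d-1}$ and use the induction hypothesis:
$$\frac{\varphi_d(X)}{K_d}\le\frac{3d}B+\frac{\rho^{d-1}}{3k}\sum_e\max_{S\ni e}\sqrt{\frac{|X_S|}{K_{d-1}}}.$$
Lemma 9 completes the induction. ∎

### 5.2 Proof of Theorem 3

Choose a constant $d\ge1$ with $\rho^d\le\varepsilon/2$, and a constant $B\ge6d/\varepsilon$ divisible by 3. Then $\mathcal N_d$ has polynomial size. Put $K=K_d$. In the No case, Lemma 10 gives $\varphi_d(X)\le\varepsilon K$ whenever $|X|\le K$.

Add $K$ *prize* items and one more opponent, the *collector*. The collector ranks the waste items first and the prizes next. It has one turn for each waste item. Sources and prizes have utility 1, and all other items have utility 0. The policy is:

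1. $K$ turns of the manipulator;
2. the gates;
3. the collector;
4. $K$ turns of the manipulator.

The gates and the collector together have one turn for each item other than the $K$ terminals and $K$ prizes. So the policy has the correct length.

**Yes case.** The manipulator first takes the set from Lemma 10. By (7), no waste item is gone when the collector starts, so it takes no prize. She then takes all the prizes and obtains utility $2K$.

**No case.** Let $X$ be the set of sources among her first $K$ picks. Compare the play with the run in which only $X$ is removed. By monotonicity and (7), after the gates all sources and at least $|X|-\varphi_d(X)$ waste items are gone.

The collector therefore either exhausts the prizes or takes at least $|X|-\varphi_d(X)$ of them. In the first case, the manipulator gains nothing from her last turns, so her utility is at most $K$. In the second case, her utility is at most
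$$|X|+K-\big(|X|-\varphi_d(X)\big)\le(1+\varepsilon)K.$$

In the Yes case, a $(1/2+\varepsilon)$-approximation earns at least $(1+2\varepsilon)K$. It therefore distinguishes the two cases.

The same holds for distinct positive utilities. After the perturbation (1), such an approximation in the Yes case has original utility greater than $(1+2\varepsilon)K-1\ge(1+\varepsilon)K$, because $K\ge1/\varepsilon$. ∎

**Remark on binary utilities.** Exact NP-hardness needs neither Petrank's theorem nor the recursion. Take $d=1$ and $B=3$, so that $K=3k$, and order each triple by the three parts. Utility $2K$ requires all prizes to survive until the last phase. The first $3k$ picks must then be sources and must create no waste. By (7), every terminal is gone after the gates. The terminal of an element in the third part is gone only if all three sources of some triple containing it were taken. So the picks consist of exactly $k$ complete triples, and these cover every element. Thus utility $2K$ is attainable exactly when a perfect matching exists.
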